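# Exact entanglement growth and lifetime of local integrals of motion in a cluster spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno, Orito and Ichinose introduced an interacting, disordered cluster spin chain whose local integrals of motion (LIOMs) have compact support. They considered two ways of removing this property: exponential tails, left as an open problem, and short-range perturbations, studied numerically. We treat both rigorously, in arbitrarily long chains and at any interaction strength. For tails $\beta^r$ we prove that the entanglement entropy after a product-state quench is $(\kappa+o(1))\ln t$, and we determine $\kappa$ for every $0<\beta<1$ in terms of the dimension of a self-similar measure. The standard dephasing formula holds for two-sided tails with $\beta\le1/2$. For longer tails $\kappa$ saturates, and it drops when $1/\beta$ is a Pisot number. Under any finite-range perturbation of strength $v$, the energy-carrying LIOMs survive for a time $\exp[c\ln^2(1/v)]$. This bound is optimal up to the constant $c$.

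*Keywords:* many-body localization, cluster spin model, entanglement growth, Bernoulli convolution.

## 1. Introduction

A many-body localized (MBL) chain remembers its initial state because it has extensively many LIOMs. Its entanglement entropy (EE) nevertheless grows logarithmically in time [1,2]. The accepted explanation is dephasing between distant LIOMs, which predicts
$$S(t)\simeq s_\infty\,\xi\ln t .\tag{1}$$
Here $\xi$ is the decay length of their interaction and $s_\infty$ is the diagonal entropy density [3,4]. Logarithmic upper bounds have been proved [5,6]. For random couplings, the growth and a $\ln\ln t$ correction were calculated within controlled approximations [7]. Solvable models allow one to test Eq. (1) rigorously.

Kuno, Orito and Ichinose [8] found such a model, an interacting cluster chain with compact-support LIOMs in which entanglement does not spread. They added Ising interactions and observed slow thermalization for up to 16 spins. They also constructed a long-tail version and asked whether it displays MBL phenomena.

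Rigorous stability results for disordered chains [9–12] rely on nonresonant unperturbed levels. In particular, Ref. [10] proves lifetimes $\exp[c\ln^{2-\epsilon}(1/v)]$, and Ref. [11] gives stretched-exponential ones. These results do not cover the model of Ref. [8], in which half of the states of every unit cell have zero energy whatever the disorder.

In this article we give sharp results for both deformations. Theorem 1, our main result, answers the long-tail question with the exact coefficient of the logarithm. It proves Eq. (1) in one regime and disproves it in the others. Theorem 2 proves slow thermalization of the perturbed compact model and finds its worst-case time scale.

Sections 2 and 3 set up the model and its LIOMs. Section 4 treats entanglement growth, Sec. 5 treats additional interactions, and Sec. 6 concludes. The proofs are in Appendices A–D.

## 2. Model

On an open spin-1/2 chain let
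$$K_j=\sigma^z_{j-1}\sigma^x_j\sigma^z_{j+1},\qquad K_j^\pm=\tfrac12(\sigma^z_j\mp i\sigma^z_{j-1}\sigma^y_j\sigma^z_{j+1}).$$
Controlled-$Z$ gates on all bonds turn these into single-site operators. We work in this *cluster frame*. Only one gate crosses a given cut, so the change of frame alters Schmidt ranks by at most a factor 2.

Cell $\ell$ consists of sites $2\ell$ and $2\ell+1$. Define
$$n_\ell=\tfrac12(K_{2\ell}+K_{2\ell+1}),\quad \tau^z_\ell=\tfrac12(K_{2\ell}-K_{2\ell+1}),\quad \tau^x_\ell+i\tau^y_\ell=2K^+_{2\ell}K^-_{2\ell+1}.$$
A cell is *even* if $n_\ell=\pm1$ and *odd* if $n_\ell=0$. The $\tau$'s are Pauli matrices on odd cells and vanish on even cells. Every $n$ commutes with every $\tau$. The Hamiltonian is
$$H=2\sum_\ell(\lambda_\ell\tau^z_\ell+B_\ell\tau^x_\ell),\qquad B_\ell=\sum_{r\ge1}\beta^{r-1}(g\,n_{\ell-r}+g'n_{\ell+r}),\tag{2}$$
where $g\ne0$ and the $\lambda_\ell$ are independent and uniform on $[-W,W]$.

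The *compact model* of Ref. [8] is $\beta=g'=0$. The long-tail model of Ref. [8] has $\beta=e^{-1}$. It corresponds to $g'=0$ if its tail is summed over one side, and to $g'=ge^{-2}$ if it is summed over both. We call $g'=0$ *one-sided* and $g'\neq0$ *two-sided*, and we put $\xi=1/\ln(1/\beta)$.

## 3. Modified local integrals of motion

We first recast the diagonalization of Ref. [8]. Set
$$\theta_\ell=\arctan\frac{B_\ell}{\lambda_\ell},\qquad \omega_\ell=\operatorname{sgn}(\lambda_\ell)\sqrt{\lambda_\ell^2+B_\ell^2},\qquad U=\prod_\ell e^{-i\theta_\ell\tau^y_\ell/2}.$$
The factors of $U$ commute, and each rotates one pseudospin. Hence
$$H=2\sum_\ell\omega_\ell s_\ell,\qquad s_\ell=U\tau^z_\ell U^\dagger=\frac{\lambda_\ell\tau^z_\ell+B_\ell\tau^x_\ell}{\omega_\ell}.\tag{3}$$
The operators $n_\ell\pm s_\ell$ are conserved, commute, square to one, and label a complete eigenbasis. Their tails are bounded by $C\beta^r/|\lambda_\ell|$ at distance $r$. Every string $\prod_\ell K_{2\ell}K_{2\ell+1}=\prod_\ell(1-2s_\ell^2)$ equals $\pm1$ in each of these eigenstates.

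Cut the chain between cells 0 and 1. The two halves interact only through the conserved numbers
$$x=\sum_{r\ge0}\beta^rn_{-r},\qquad y=\sum_{r\ge0}\beta^rn_{r+1}.$$
Indeed,
$$B_\ell=u_\ell+g\beta^{\ell-1}x\quad(\ell\ge1),\qquad B_\ell=u_\ell+g'\beta^{|\ell|}y\quad(\ell\le0),\tag{4}$$
where $u_\ell$ is the field produced by the half that contains $\ell$. In the compact model $x$ takes three values, so an initial product state always satisfies $S(t)\le\ln12$.

## 4. Characteristic dynamics: logarithmic growth of entanglement

Let $p_1\ge p_2\ge\cdots$ be the eigenvalues of the half-chain density matrix. Besides $S=-\sum p_i\ln p_i$, we study
$$T(M)=\sum_{i>M}p_i .$$
This is the squared distance from the state to the vectors of Schmidt rank at most $M$.

Let $\mu$ be the law of $\sum_{r\ge0}\beta^rn_r$ for independent digits $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. It is the law of the mean of two independent Bernoulli convolutions. We use two published facts.

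- The limit $D=\lim_{\rho\to0}\ln\mu([z-\rho,z+\rho])/\ln\rho$ exists and is constant for $\mu$-almost every $z$ [13].
- One has $D\le\min\{1,\frac32\xi\ln2\}$. Equality holds unless $\beta$ is a root of a nonzero polynomial with coefficients in $\{0,\pm1,\pm2\}$ [14, Theorem A.8].

Put $q=1$ in the one-sided case and $q=2$ in the two-sided case.

**Theorem 1.** *Let $0<\beta<1$, $g\neq0$ and $W>0$.*

*(a) For every disorder realization, chain length and initial product state, $S(t)\le q\ln t+C$ for $t\ge1$.*

*(b) Start from any product state with $\sigma^z_{2\ell}=\pm1$ and $\sigma^y_{2\ell+1}=\pm1$. Let each half contain at least $(\ln t)^2$ cells. Then, uniformly in the length,*
$$\lim_{t\to\infty}\mathbb E\left|\frac{S(t)}{\ln t}-\kappa\right|=0,\qquad 
\kappa=\begin{cases}D,&g'=0,\\ 2\min\{\xi\ln2,\;D\},&g'\ne0,\end{cases}\tag{5}$$
*where $\mathbb E$ is the disorder average. Moreover, for every $\delta>0$,*
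$$T(t^{\kappa+\delta})\to0,\qquad T(t^{\kappa-\delta})\to1\quad\text{in probability}.\tag{6}$$

Thus the bond dimension needed to represent the state is $t^{\kappa+o(1)}$. The mechanism is that the right half learns $x$ to precision $1/t$, which is $D\ln t$ nats of information. With two-sided tails the left half also learns $y$. The total is then limited by the entropy of the $\xi\ln t$ cells within reach.

The initial states in (b) have equal weight on all eigenstates, so $s_\infty=2\ln2$ per cell. Theorem 1 has the following consequences.

1. **Equation (1) is exact for two-sided tails with $\beta\le1/2$.** There a single Bernoulli convolution has dimension $\xi\ln2$, so $D\ge\xi\ln2$.

2. **Equation (1) fails in all other cases.** For transcendental $\beta$, the coefficient is $2\min\{1,\xi\ln2\}$ for two-sided tails and $\min\{1,\frac32\xi\ln2\}$ for one-sided tails. It saturates however large $\xi$ becomes.

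3. **The long-tail model of Ref. [8]** has $S(t)\sim\ln t$ in its one-sided form and $S(t)\sim2\ln2\,\ln t$ in its two-sided form. These laws hold for every $g\ne0$ and every $W$.

4. **The coefficient is discontinuous in $\beta$.** If $1/\beta\in(1,2)$ is a Pisot number, such as the golden mean, then $D<1$. Nearby transcendental values have $D=1$.

The inequality in item 4 is Garsia's argument [15]. The sums of $N$ digits are $c\beta^N$-separated, and $\mu$ is singular because its Fourier transform does not decay [16]. The Shannon entropy $H_N$ of these sums is therefore below $N/\xi$ for large $N$, and $D\le\xi H_N/N$.

## 5. Effects of additional interactions

We now evolve the compact model with $H+vV$. Here $V=\sum_\ell V_\ell$, and $V_\ell$ is Hermitian, acts on cells $\ell,\dots,\ell+r$, and has norm at most one. This class includes the Ising interaction of Ref. [8].

The LIOMs $n_\ell$ are not protected. Let $\eta^\pm_\ell=K^\pm_{2\ell}K^\pm_{2\ell+1}$. On the subspace where all cells are even, $H$ vanishes, and $V_\ell=\eta^+_\ell+\eta^-_\ell$ reverses every $n_\ell$ at time $\pi/2v$. The LIOMs $s_\ell$ behave very differently.

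**Theorem 2.** *There are $c,C>0$, depending only on $W,g,r$, such that the following hold for small $v>0$.*

*(a) Outside a disorder set of probability at most $v^c$, for every chain length, every $V$ and all $t$,*
$$\|s_0(t)-s_0\|\le v^{1/3}+|t|\,e^{-c\ln^2(1/v)}.\tag{7}$$

*(b) There is a translation-invariant, disorder-independent $V$ with $r=4$, respecting spin flip and time reversal, with the following property. With probability tending to one as $v\to0$, on a sufficiently long chain, some eigenstate of $H$ with $s_0=-1$ evolves to $\langle s_0\rangle=1-o(1)$ at a time $t\le e^{C\ln^2(1/v)}$.*

Part (a) applies equally to any other cell. It is an operator-norm bound, so it holds in every initial state. It also protects the cell parities and finite strings of them.

Part (b) separates this model from ordinary random-field chains. For those, Theorem 1 of Ref. [11] gives a quasi-local diagonalization with probability at least $e^{-v^{c'}L}$ on $L$ sites. Choosing $L=v^{-c'/2}$ gives lifetimes stretched-exponential in $1/v$. No such bound holds for all symmetric perturbations of the cluster model, because its even cells can act as a reservoir.

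## 6. Discussion and conclusion

We have determined what happens when the LIOMs of the cluster model lose their compact support. With exponential tails, the EE grows logarithmically, and its coefficient depends on a fractal dimension as well as on the decay length. The saturation arises because a purely exponential kernel couples the halves through at most two real numbers. With short-range perturbations, the worst-case lifetime of the energy-carrying LIOMs is $\exp[\Theta(\ln^2(1/v))]$.

Theorem 2(b) uses a designed perturbation and special initial states. Whether the Ising perturbation itself leaves the chain localized for infinite times remains open.

## Appendix A. Upper bounds on entanglement

**From tails to entropy.** For every integer $M\ge1$,
$$T(M)\ln M\le S\le\ln(2M)+2\int_0^\infty T(Me^u)\,du.\tag{A1}$$
The left inequality follows from $p_i\le1/i$. For the right one, use $S\le-\sum p_i\ln\pi_i$ with $\pi_i=M/(2\max\{i,M\}^2)$, whose sum is at most one.

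**Rounding.** By Eq. (4), $H=H_L(y)+H_R(x)$. Round $x$ and $y$ to a grid of mesh $\rho\le1$. This changes $H$ by at most $C\rho$ in norm. Up to an error $Ct\rho$, the propagator is therefore
$$\sum_{\bar x,\bar y}\Pi_{\bar x}e^{-itH_L(\bar y)}\otimes\Pi_{\bar y}e^{-itH_R(\bar x)},\tag{A2}$$
where $\Pi$ projects onto a grid interval. No sum over $\bar y$ is needed if $g'=0$. There are at most $(C/\rho)^q$ terms, so every initial product state satisfies
$$T(M)\le Ct^2M^{-2/q}.\tag{A3}$$
Taking $M=\lceil t^q\rceil$ in (A1) proves Theorem 1(a).

Equations (A1) and (A3) also give $S\le\ln(2M)+2qT(M)\ln t+C$. Hence (6) implies $S/\ln t\to\kappa$ in probability, and part (a) upgrades this to (5). It remains to prove (6).

**The bound $qD$.** The initial state $\psi_0$ of part (b) is also a product state in the cluster frame. Its amplitudes in the $K$ basis all have the same modulus. The $n_\ell$ are thus independent, with the digit distribution of $\mu$.

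By Egorov's theorem, for each $k$ there is a set $\Omega_k$ with $\mu(\Omega_k)\ge1-k^{-2}$ on which
$$\rho^{D+1/k}\le\mu([z-\rho,z+\rho])\le\rho^{D-1/k}\quad\text{for all small }\rho.\tag{A4}$$
On the finite chain, the digit sums used below lie within $t^{-3}$ of variables with law $\mu$. Only scales $\rho\ge t^{-2}$ occur. We thicken $\Omega_k$ by $t^{-3}$, which affects only constants.

At most $O(\rho^{-D-1/k})$ grid intervals meet $\Omega_k$. Keep only these in (A2), take $\rho=t^{-1-\delta}$, and let $k$ be large and $\delta$ small. This gives $T(t^{qD+\delta})\to0$ for every $\delta>0$.

**Diagonal frame.** The initial state satisfies $\tau^y_\ell\psi_0=\epsilon_\ell(1-n_\ell^2)\psi_0$ for some signs $\epsilon_\ell$. Therefore
$$e^{-itH}\psi_0=\mathcal U\chi,\qquad \chi=e^{-2it\sum_\ell\omega_\ell\tau_\ell^z}\psi_0,\qquad \mathcal U=e^{\frac i2\sum_\ell\theta_\ell[\epsilon_\ell(1-n_\ell^2)-\tau^y_\ell]}.$$
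We have $|\partial\theta_\ell/\partial B_\ell|\le1/|\lambda_\ell|$, and $\sum_{\ell\in\mathbb Z}\beta^{|\ell|}/|\lambda_\ell|$ is finite almost surely. Rounding at mesh $t^{-\delta}$ thus approximates $\mathcal U^{\pm1}$, with error $o(1)$ in probability, by operators of Schmidt rank $O(t^{2\delta})$. Since $\delta$ is arbitrary, we may prove either half of (6) for $\chi$.

Let $a$ and $b$ denote the configurations $(n_\ell,s_\ell)$ of the left and right halves, where $s_\ell$ now denotes the value of $\tau^z_\ell$. Up to normalization and to row and column phases, the coefficient matrix of $\chi$ is $e^{-itE(a,b)}$, with $E=2\sum\omega_\ell s_\ell$. Define
$$\Delta=E(a,b)-E(a',b)-E(a,b')+E(a',b')=\sum_\ell\Delta_\ell,$$
where $\Delta_\ell$ is the contribution of cell $\ell$.

**The bound $2\xi\ln2$.** Put $N=\lceil(1+\delta)\xi\ln t\rceil$. Fix $b'$, and obtain $a'$ from $a$ by resetting all cells $\ell\le-N$ to a fixed state. Then
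$$|\Delta_\ell|\le\begin{cases}C\beta^{N+\ell},&\ell\ge1,\\ C\beta^N/|\lambda_\ell|,&-N<\ell\le0,\\ C\beta^{|\ell|},&\ell\le-N.\end{cases}$$
The first and last lines use $|\partial_B\omega|\le1$. The middle line uses $|\partial_B^2\omega|\le1/|\lambda|$, since the two field increments are $O(\beta^{N-|\ell|})$ and $O(\beta^{|\ell|})$.

With probability tending to one, $|\lambda_\ell|\ge N^{-2}$ throughout the middle range. Then $t|\Delta|\le CN^3t^{-\delta}\to0$ uniformly in $a,b$. Up to row phases, $e^{-itE(a,b)}$ is uniformly close to $e^{-itE(a',b)}$, which has at most $4^N$ distinct rows. Together with the bound $qD$, this proves the first half of (6).

## Appendix B. Lower bound on entanglement

Fix a large integer $k$ and put $d=\lfloor\xi\ln t\rfloor$. We take $t\to\infty$ first and $k\to\infty$ afterwards. Brackets denote averages over independent uniform configurations.

Below we define disorder-independent sets of *good* configurations. Project $\chi$ onto good $a$ and good $b$, and call the unnormalized reduced density matrix $\varrho$. Since $\Delta_\ell$ depends on the disorder only through $\lambda_\ell$,
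$$\mathbb E\operatorname{Tr}\varrho^2\le\Big\langle\mathbf 1\{a,a',b,b'\text{ good}\}\prod_\ell\big|\mathbb E\,e^{-it\Delta_\ell}\big|\Big\rangle.\tag{B1}$$

### B.1 Dephasing by one cell

For $\ell\ge1$ set $w_\ell=s_\ell u_\ell$, and let primes refer to $a',b'$. With the odd function $F(u)=\operatorname{sgn}(\lambda_\ell)\,u/\sqrt{\lambda_\ell^2+u^2}$, Eq. (4) gives
$$\Delta_\ell=2\int_{z'}^{z}\big[F(w_\ell+s_\ell\zeta)-F(w'_\ell+s'_\ell\zeta)\big]d\zeta,\qquad z=g\beta^{\ell-1}x,\quad z'=g\beta^{\ell-1}x'.$$

**Lemma 1.** *Given $\eta,\epsilon>0$, there is $\ell_0$ such that $|\mathbb E\,e^{-it\Delta_\ell}|\le\epsilon$ whenever*
$$\ell\ge\ell_0,\qquad t\beta^\ell|x-x'|\ge\beta^{-\ell_0},\qquad|w_\ell-w'_\ell|\ge\eta.$$

*Proof.* Otherwise there is a sequence of violations along which $z,z'\to0$, $\Lambda=2t(z-z')$ diverges, and $w_\ell,w'_\ell$ tend to limits $w\ne w'$. Write $t\Delta_\ell=\Lambda\Phi(\lambda)$. Then $\Phi\to F(w)-F(w')$ in $C^2$ on compact sets avoiding $\lambda=0$.

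The limit is analytic on each half-line. It is nonconstant there, because it behaves as $(w-w')/\lambda$ at infinity. After removing a set of probability $\epsilon/2$, we are left with finitely many intervals on which $|\Phi'|$ is eventually bounded below. Integration by parts bounds their contribution by $O(1/|\Lambda|)$, a contradiction. ∎

Let $m=m(a,a')$ be the largest integer in $[0,d]$ with $|x-x'|\ge\beta^{d-m}$, or zero if there is none. In all cases $|x-x'|\le C\beta^{d-m}$. Let $J_m(b,b')$ count the cells $1\le\ell\le m$ with $|w_\ell-w'_\ell|\ge\eta$. Lemma 1 applies to those with $\ell_0\le\ell\le m-\ell_0$, so
$$\prod_{\ell\ge1}|\mathbb E\,e^{-it\Delta_\ell}|\le\epsilon^{J_m(b,b')-2\ell_0}.\tag{B2}$$

### B.2 Counting configurations that do not dephase

Let $j_*$ be the least $j\ge1$ with $\beta^j<(2\beta-1)/(1-\beta)$, and put $j_*=\infty$ if $\beta\le1/2$. Define
$$h=2(1-4^{-j_*})\ln2 .$$

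Divide the right half into blocks of $k^2$ cells. A block is *regular* for $b$ if:

1. $|u_\ell|\ge\eta$ throughout the block;
2. its first $k$ cells and its last $k$ cells each contain two adjacent odd cells;
3. it contains at most $2\cdot4^{-j_*}k^2+k^{3/2}$ occurrences of the pattern $(n_\ell,n_{\ell-1},\dots,n_{\ell-j_*+1})=\pm(1,-1,\dots,-1)$.

Condition 3 is void if $j_*=\infty$. Conditions 2 and 3 fail with probability $O(1/k)$, the latter by Chebyshev's inequality. The same holds for condition 1 if $\eta$ is small, except in a bounded number of initial blocks. Indeed, given the digits to the right of $\ell$, the field $u_\ell$ is an affine image of a partial digit sum, and $\mu$ has no atoms.

Put $\varsigma_\ell=s_\ell\operatorname{sgn}u_\ell$, with $\operatorname{sgn}0=1$. The $u_\ell$ depend only on the $n$'s. Hence the letters $(n_\ell,\varsigma_\ell)$ are again independent and uniform on four values.

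**Lemma 2.** *Let $\eta$ be small enough, depending on $k$, and let a block be regular for $b$. There is a list of at most $4^{k^2}e^{-hk^2+O(k^{3/2})}$ words, depending only on $b$, with the following property. If the block is regular for $b'$ and $|w_\ell-w'_\ell|<\eta$ throughout it, then the word $(n'_\ell,\varsigma'_\ell)$ on the block is in the list.*

*Proof.* Condition 1 forces $\varsigma'_\ell=\varsigma_\ell$. In particular the odd cells agree, so only the signs $n'_\ell$ on even cells need counting.

Let $(\ell_1,\ell_1+1)$ and $(\ell_2,\ell_2+1)$ be the pairs in condition 2. Fix $s'$ on these four cells, which can be done in 16 ways. This determines $u'$ on them to within $\eta$. Put $A_\ell=\sum_{1\le i<\ell}\beta^{\ell-1-i}n'_i$. At an adjacent odd pair,
$$u'_\ell-\beta u'_{\ell+1}=g(1-\beta^2)A_\ell .$$
We therefore know
$$A_{\ell_2}-\beta^{\ell_2-\ell_1}A_{\ell_1}=\sum_{\ell_1\le i<\ell_2}\beta^{\ell_2-1-i}n'_i$$
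to within $C\eta$. This sum ranges over a finite set depending only on $k$ and $\beta$, so for small $\eta$ we know it exactly.

Read the admissible words on $[\ell_1,\ell_2)$ from right to left, forming a binary tree. Suppose two of them first differ at cell $i$. Half the difference of their sums gives a finite relation
$$1+\sum_{r\ge1}c_r\beta^r=0,\qquad c_r\in\{0,\pm1\}.$$
If $c_r\neq-1$ for some $r<j_*$, the left side exceeds $1-\beta/(1-\beta)+\beta^r\ge0$, which is impossible. So there is no branching when $j_*=\infty$. Otherwise both words contain the pattern of condition 3 at cell $i$.

Every path in the tree thus has at most $2\cdot4^{-j_*}k^2+k^{3/2}$ branchings. At most $2k$ cells lie outside $[\ell_1,\ell_2)$. The list has at most $16\cdot2^{2k}\cdot2^{2\cdot4^{-j_*}k^2+k^{3/2}}$ words, as claimed. ∎

Write $y_i=\sum_{r\ge0}\beta^rn_{i+r+1}$. Call $b$ *good* if:

- at most $k^{-5/2}d$ blocks in $[1,d]$ are irregular;
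- $y_i\in\Omega_k$ for $i=0,\lceil d/k\rceil,\dots,k\lceil d/k\rceil$.

By Markov's inequality and a union bound, $b$ is good with probability $1-O(k^{-1/2})$. From now on take $\epsilon=4^{-k^2}$.

**Lemma 3.** *For good $b$, for $0\le m,m'\le d$ and for large $t$,*
$$\Big\langle\mathbf 1\{b'\text{ good},\ |y-y'|\le C\beta^{d-m'}\}\,\epsilon^{J_m(b,b')}\Big\rangle_{b'}\le e^{-hm-(D/\xi)(d-m-m')_++O(k^{-1/2})d}.$$

*Proof.* For each block contained in $[1,m]$, let $\phi=1$ if the word of $b'$ is in the list of Lemma 2, and $\phi=\epsilon$ otherwise. Use the empty list if the block is irregular for $b$.

A block with $\phi=\epsilon$ is irregular for $b$ or $b'$, or it contributes to $J_m$. For good $b'$ this gives
$$\epsilon^{J_m}\le4^{2k^{-1/2}d}\prod\phi .$$
The product depends only on the first $m$ letters of $b'$. By independence of the blocks, its mean is at most $e^{-hm+O(k^{-1/2})d}$.

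Let $i$ be the first multiple of $\lceil d/k\rceil$ with $i\ge m$, and condition on the first $i$ letters. The constraint on $y'$ confines the independent variable $y'_i$ to an interval of length $C\beta^{d-m'-i}$. Goodness requires this interval to meet $\Omega_k$. By (A4), the conditional probability is at most $e^{-(D/\xi)(d-m-m')_++O(d/k)}$. ∎

### B.3 Conclusion of the proof

If $g'\ne0$, reflection exchanges $g$ and $g'$. We define good $a$ and $m'=m'(b,b')$ by this reflection, and (B2) and Lemma 3 then hold on both sides. Splitting (B1) according to $(m,m')$ gives
$$\mathbb E\operatorname{Tr}\varrho^2\le e^{O(k^{-1/2})d}\sum_{m,m'}e^{-h(m+m')-(2D/\xi)(d-m-m')_+}\le t^{-\min\{\xi h,\,2D\}+O(k^{-1/2})}.$$

If $g'=0$, call $a$ good when $x\in\Omega_k$. Apply (A4) on the left and Lemma 3 with $m'=d$ on the right:
$$\mathbb E\operatorname{Tr}\varrho^2\le e^{O(k^{-1/2})d}\sum_me^{-hm-(D/\xi)(d-m)}\le t^{-\min\{\xi h,\,D\}+O(k^{-1/2})}.$$

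We check that both exponents equal $\kappa$.

- In the one-sided case, $\xi h\ge\frac32\xi\ln2\ge D$.
- In the two-sided case with $\beta\le1/2$, we have $h=2\ln2$.
- In the two-sided case with $\beta>1/2$, we have $\kappa=2D\le2$. It suffices to show $\xi h\ge2$, that is, $\ln(2\beta)\ge4^{-j_*}\ln2$.

For the last point, $2^{-j_*}<(2\beta-1)/(1-\beta)$ implies $2\beta-1>1/(2^{j_*+1}+1)$. If $j_*=1$, use $\ln(6/5)>\frac14\ln2$. If $j_*\ge2$, use $2^{j_*+1}+1\le4^{j_*}$ and $\ln(1+z)\ge z\ln2$ on $[0,1]$.

For large $k$, Markov's inequality now gives $\operatorname{Tr}\varrho^2\le t^{-\kappa+\delta/2}$ with probability tending to one. By Cauchy–Schwarz, the largest $t^{\kappa-\delta}$ eigenvalues of $\varrho$ sum to at most $t^{-\delta/4}$. Projections on the separate halves cannot increase $T$, so
$$T_\chi(t^{\kappa-\delta})\ge\operatorname{Tr}\varrho-t^{-\delta/4}=1-O(k^{-1/2})-o(1).$$
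Letting $k\to\infty$ completes the proof of Theorem 1. ∎

## Appendix C. Proof of Theorem 2(a)

We use a Schrieffer–Wolff expansion [17] on a logarithmic window, in the spirit of Ref. [10], but leave the degenerate subspaces undiagonalized.

Let $I$ be the set of cells within distance $R=\lfloor c_1\ln(1/v)\rfloor$ of the origin, with $c_1$ so small that $9^{|I|}\le v^{-1/16}$. Let $H^I$ be the compact model on $I$ with open ends, and let $V^I$ collect the terms supported in $I$. Since $n_\ell^2=1-s_\ell^2$, the energy of $H^I$ depends only on $\mathbf s=(s_\ell)_{\ell\in I}$.

**Level separation.** If $\mathbf s\ne\mathbf s'$, let $\ell$ be their leftmost difference. Then $\omega_\ell$ is the same for both, and the energy difference depends on $\lambda_\ell$ only through $2(s_\ell-s'_\ell)\omega_\ell$. It is smaller than $\gamma=v^{1/4}$ with probability at most $C\sqrt\gamma$. Outside a set of probability $Cv^{1/16}$, all levels with distinct $\mathbf s$ are therefore separated by $\gamma$.

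**A dressed LIOM.** For complex $|z|\le\gamma/(4|I|)$, let $P_{\mathbf s}(z)$ be the Riesz projection of $H^I+zV^I$ on the circle of radius $\gamma/2$ around level $\mathbf s$. It is analytic and has norm at most 2. The operator
$$Q(z)=\sum_{\mathbf s}s_0P_{\mathbf s}(z)=\sum_{k\ge0}Q_kz^k$$
commutes with $H^I+zV^I$, and $Q_0=s_0$. Cauchy's estimate gives, for $k\ge1$ and small $v$,
$$v^k\|Q_k\|\le2\cdot3^{|I|}(4|I|v^{3/4})^k\le v^{k/2}.\tag{C1}$$

**Locality.** Construct a formal series $A=\sum_{k\ge1}A_kz^k$ such that $e^{-A}(H^I+zV^I)e^A$ commutes with $H^I$. At order $k$, the commutator $[H^I,A_k]$ must cancel the nonzero-frequency part of an operator $Y_k$. Here $Y_1=V^I$. For $k\ge2$, $Y_k$ consists of nested commutators of at least two lower-order factors $V^I$, $A_i$ or $[H^I,A_i]$.

The terms of $H^I$ commute, so taking frequency components enlarges a support by at most one cell on each side. By induction, each term of $A_k$ and of $[H^I,A_k]$ spans at most $(r+5)k-2$ cells.

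The Riesz formula gives $P_{\mathbf s}(z)=e^AP_{\mathbf s}(0)e^{-A}$ as formal series. Hence $Q(z)=e^As_0e^{-A}$, and $Q_k$ is supported within distance $(r+5)k+1$ of the origin.

The terms of $H+vV-H^I-vV^I$ that meet $I$ lie near its ends and have total norm $O(1)$. They commute with $Q_k$ for $k\le c_2R$. By (C1),
$$\|[H+vV,Q(v)]\|\le C\sum_{k>c_2R}v^{k/2}\le e^{-c\ln^2(1/v)},\qquad\|Q(v)-s_0\|\le2v^{1/2}.$$
Integrating the Heisenberg equation for $Q(v)$ proves (7). ∎

## Appendix D. Proof of Theorem 2(b)

Take
$$V_\ell=\eta^-_\ell\,n_{\ell+1}^2\,(1-n_{\ell+2}^2)\,(\tau^x_{\ell+3}+n_{\ell+3}^2)\,\eta^+_{\ell+4}+\text{h.c.}$$
This operator is real and even under spin flip. It moves a marker by four cells and flips a pseudospin on the way.

Lueker's theorem [18,19] concerns $m\ge C\ln(1/\epsilon)$ independent uniform variables on $[-1,1]$. With probability tending to one as $\epsilon\to0$, every point of $[-1,1]$ is within $\epsilon$ of one of their subset sums. For $m=\lceil C\ln(1/v)\rceil$ we may therefore choose $\mathcal A\subset\{0,\dots,m\}$ with
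$$0\in\mathcal A,\qquad\Big|4\sum_{i\in\mathcal A}\lambda_{4i}\Big|\le v.$$
We may also assume $|\lambda_0|\ge\sqrt v$.

Define eigenstates $|j\rangle$ of $H$, for $j\ge0$, as follows. All cells $\ell<-3$ are odd with $s_\ell=1$. For $i\ge0$:

- cell $4i-3$ has $n=1$ if $i=j$, and $n=-1$ otherwise;
- cell $4i-2$ has $n=-1$;
- cell $4i-1$ is odd with $s=1$;
- cell $4i$ has $n=-1$ if $i\notin\mathcal A$; otherwise it is odd, with $s=1$ for $i<j$ and $s=-1$ for $i\ge j$.

Each cell $4i$ has an odd left neighbour, so $s_{4i}=\tau^z_{4i}$ on these states. Only the terms $V_{4i-3}$ act on them. On their span, $H+vV$ is, up to a constant, the half-line Jacobi matrix $\mathcal J$ with hopping $v$ and potential
$$E_j=4\sum_{i\in\mathcal A,\ i<j}\lambda_{4i}.$$
Here $E_0=0$, $E_1=4\lambda_0$, and $E_j=E_\infty$ for $j>m$, with $|E_\infty|\le v$. Also $s_0=1-2|0\rangle\langle0|$. It suffices to treat the infinite half-line, since finite-chain dynamics converges to it at fixed time.

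The vector $f=|0\rangle-(v/E_1)|1\rangle$ satisfies $\|\mathcal Jf\|=\sqrt2\,v^2/|E_1|$. So the spectral measure of $|0\rangle$ has mass at most $(4v/E_1)^2\le v$ outside $[-v/2,v/2]$.

Inside this interval write $E=E_\infty+2v\cos\vartheta$, so that $|\cos\vartheta|\le3/4$. Let $\varphi_j$, $j\ge-1$, solve the eigenvalue recursion with $\varphi_j=e^{i\vartheta j}$ for $j\ge m$. The Green function at the origin is $-\varphi_0/(v\varphi_{-1})$. Conservation of the Wronskian gives $|\operatorname{Im}(\bar\varphi_{-1}\varphi_0)|=|\sin\vartheta|$, and the recursion gives $|\varphi_0|\le(Cm/v)^m$. The spectral measure is thus absolutely continuous on the interval, with density
$$\frac{|\sin\vartheta|}{\pi v|\varphi_{-1}|^2}\le\frac{|\varphi_0|^2}{\pi v|\sin\vartheta|}\le e^{C\ln^2(1/v)}.$$

By Plancherel's theorem, the squared modulus of the Fourier transform of this density has time integral at most $2\pi e^{C\ln^2(1/v)}$. It is therefore at most $v$ at some time $t\le2\pi v^{-1}e^{C\ln^2(1/v)}$. At that time $|\langle0|e^{-it\mathcal J}|0\rangle|\le v+\sqrt v$, and $\langle s_0\rangle=1-O(v)$. ∎
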